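\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Assumption}{Assumption}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\uA}{\underline{A}}
\newcommand{\us}{\underline{\sigma}}
\newcommand{\uG}{\underline{G}}
\newcommand{\hQ}{\widehat{Q}}
\newcommand{\HQ}{\mathcal{H}_Q}

\begin{document}

\title[Wang--Harnack inequalities by splitting the covariance]
{Wang--Harnack inequalities for diffusions with degenerate noise by splitting the covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}


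\begin{abstract}
We give a short proof of the Wang--Harnack inequality of Baudoin, Gordina,
Herzog, Kim and Melcher for linear diffusions with degenerate noise. One real
normal variable is split off from the solution, after which the inequality is
Jensen's inequality $(\E Y)^\alpha\leqslant \E Y^\alpha$ for an explicit $Y$.
The argument is the same in finite and infinite dimensions and gives the optimal
constant. It uses no $\Gamma$ calculus, no approximation and no change of measure
other than a translation of the real line. We also recover the reverse
Poincar\'e and reverse log-Sobolev inequalities, quasi-invariance and uniqueness
of stationary distributions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In infinite dimensions there is no Lebesgue measure against which to test the
regularity of a diffusion, and one compares its transition probabilities with
each other instead. The dimension-free Harnack inequality of Wang~\cite{Wang},
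\[
(P_tf(x))^\alpha\leqslant C\,P_tf^\alpha(y),\qquad f\geqslant0,\quad \alpha>1,
\]
is a quantitative comparison of this kind. It shows that $P_t(x,\cdot)$ has a
density with respect to $P_t(y,\cdot)$, and it bounds an $L^p$ norm of that
density.

For linear equations whose noise is degenerate but satisfies the Kalman rank
condition, Baudoin, Gordina, Herzog, Kim and Melcher~\cite{BGHKM} prove this
inequality with $C$ expressed through a control distance $\rho_t$. Their
Theorem~3.8 treats $\RR^n$ and their Theorem~5.2 treats Hilbert spaces, extending
work on Kolmogorov diffusions in~\cite{BGMar,BGM21}. The proof has four stages: a
$\Gamma_2$ bound for a time-dependent gradient, a reverse log-Sobolev inequality,
an integration along subunit curves, and a limit of finite-dimensional
projections.

These processes are of Ornstein--Uhlenbeck type, and other proofs are available
from that literature. Improving on R\"ockner and Wang~\cite{RW}, Ouyang,
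R\"ockner and Wang~\cite[Theorem~1.2]{ORW} obtained a Harnack inequality which
contains both theorems; see also~\cite{Ouyang}. They couple two solutions by a
null control, apply Girsanov's theorem and minimize the energy of the control.
The shortest earlier proof known to us applies H\"older's inequality to the
Cameron--Martin formula for the law at time $t$, and then computes a moment of
the density. For this route see Ouyang and R\"ockner~\cite{OR}, who also allow
jumps by factoring the law into a Gaussian part and an independent remainder. Its
main input is the Cameron--Martin theorem in Hilbert space, which already
contains the quasi-invariance that~\cite{BGHKM} deduces from the Harnack
inequality. For the Kolmogorov diffusion, the derivation of quasi-invariance from
the Cameron--Martin theorem on path space is noted in~\cite{BGM21}.

Our aim is to do without that input as well. By definition, a vector $u$ is
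subunit for a covariance $G$ when $G-\langle u,\cdot\rangle u$ is nonnegative.
But then this operator is again a covariance, so a Gaussian vector with
covariance $G$ has the law of $Z'+Nu$, where $N$ is a real standard normal
variable independent of $Z'$. Moving the initial point in the direction $u$ now
only translates $N$. Completing one square and applying Jensen's inequality
finishes the proof.

The inequality is therefore known, and so are the separate ingredients. Subunit
vectors are due to Fefferman and Phong~\cite{FP}. Splitting a Gaussian vector
when two covariances are ordered is a classical device, used for instance by
Anderson~\cite{Anderson}, and singling out one coordinate is routine in the
theory of Gaussian measures~\cite{Bogachev}. That an independent summand does not
harm a Harnack inequality is the idea of~\cite{OR}, which we apply inside the
Gaussian part. Our contribution is the proof obtained by combining them.

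Section~\ref{sec:setting} describes the equation and the distance $\rho_t$.
Section~\ref{sec:WH} completes the proof of the Wang--Harnack inequality in both
of its forms. The rest of the paper is not needed for that proof.
Section~\ref{sec:reverse} derives the two reverse inequalities of~\cite{BGHKM},
and Section~\ref{sec:consequences} treats quasi-invariance and stationary
distributions.

\section{The setting}
\label{sec:setting}

\subsection{The main equation and its covariance}

Let $H\neq\{0\}$ be a real separable Hilbert space, of finite or infinite
dimension, and let $Q$ be a symmetric, strictly positive, trace-class operator on
$H$. Fix $j\geqslant1$ and give $W=H^j$ the product inner product
$\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. For a $j\times j$ matrix $M$
and an operator $T$ on $H$, we write $M\otimes T$ for the operator on $W$ with
blocks $M_{k\ell}T$. Put
\[
\hQ=I\otimes Q,\qquad \HQ=\hQ^{1/2}W,\qquad \|\hQ^{1/2}w\|_{\HQ}=\|w\|.
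\]

Given real $j\times j$ matrices $\uA$ and $\us$, let $A=\uA\otimes I_H$ and
$\sigma=\us\otimes I_H$. We study
\begin{equation}\label{eqn:SDE}
X_t(x)=x+\int_0^tAX_s(x)\,ds+\sigma B_t,\qquad x\in W,
\end{equation}
where the $j$ components of $B$ are independent $Q$-Brownian motions on $H$. We
write $P_t(x,\cdot)$ for the law of $X_t(x)$ and $P_tf(x)=\E f(X_t(x))$. This is
the equation of~\cite[Section~5]{BGHKM}. The choice $H=\RR$, $Q=1$, $j=n$ gives
the general linear equation of~\cite[Section~2]{BGHKM}, and we call it the
\emph{Euclidean case}.

Variation of constants gives
\begin{equation}\label{eqn:solution}
X_t(x)=e^{tA}(x+Z_t),\qquad Z_t=\int_0^te^{-sA}\sigma\,dB_s.
\end{equation}
For $v\in W$, the Wiener integral $\langle Z_t,v\rangle$ is a centered normal
variable with variance
\begin{equation}\label{eqn:variance}
\int_0^t\|\hQ^{1/2}\sigma^*e^{-sA^*}v\|^2\,ds=\langle G_tv,v\rangle,
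\end{equation}
where $G_t$ is the trace-class operator
\[
G_t=\uG_t\otimes Q,\qquad \uG_t=\int_0^te^{-s\uA}\,\us\,\us^*e^{-s\uA^*}\,ds.
\]
Let $\lambda(t)$ be the smallest eigenvalue of $\uG_t$, which is called
$\underline\lambda(j,t)$ in~\cite{BGHKM}.

We use two basic facts about measures on $W$; see~\cite[Chapter~2]{DZ}.
\begin{itemize}
\item[(F1)] A Borel probability measure $\mu$ on $W$ is determined by its
characteristic function $\widehat\mu(v)=\int e^{i\langle z,v\rangle}\mu(dz)$.
\item[(F2)] For every symmetric, nonnegative, trace-class operator $K$ on $W$,
there is a random vector with characteristic function
$e^{-\langle Kv,v\rangle/2}$.
\end{itemize}
The vector in (F2) is $\sum_\ell\sqrt{\kappa_\ell}\,N_\ell w_\ell$, where
$(w_\ell)$ is an orthonormal basis with $Kw_\ell=\kappa_\ell w_\ell$ and the
$N_\ell$ are independent standard normal variables. The same series is needed to
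construct $B$.

\subsection{Subunit vectors and the control distance}

Fix $t>0$. A vector $u\in W$ is \emph{subunit} for $G_t$ if
$\langle u,v\rangle^2\leqslant\langle G_tv,v\rangle$ for all $v\in W$. The
\emph{control distance} $\rho_t(x,y)$ is the least $r\geqslant0$ such that
\begin{equation}\label{eqn:rho}
\langle y-x,v\rangle^2\leqslant r^2\langle G_tv,v\rangle\qquad\text{for all }v\in W,
\end{equation}
and is infinite if there is no such $r$. When it is finite,
$y-x=\rho_t(x,y)\,u$ for a subunit vector $u$; if $x=y$ we take $u=0$.

The following hypothesis enters the Harnack inequality only through the
finiteness of $\rho_t$.

\begin{Assumption}[Kalman rank condition]\label{ass:kalman}
The matrix $[\,\us\ \ \uA\,\us\ \ \cdots\ \ \uA^{j-1}\us\,]$ has rank $j$.
\end{Assumption}

\begin{Lemma}\label{lem:distance}
Under Assumption~\ref{ass:kalman}, $\lambda(t)>0$ for every $t>0$. Moreover:
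\begin{itemize}
\item[(a)] in the Euclidean case, $\rho_t(x,y)=\|G_t^{-1/2}(x-y)\|$;
\item[(b)] in general, $\rho_t^2(x,y)\leqslant\|x-y\|_{\HQ}^2/\lambda(t)$
whenever $x-y\in\HQ$.
\end{itemize}
\end{Lemma}

\begin{proof}
The first claim is the usual argument from linear control theory. If $a\in\RR^j$
and $\uG_ta=0$, then $\us^*e^{-s\uA^*}a$ vanishes on $[0,t]$. Its derivatives at
$s=0$ show that $a$ is orthogonal to the columns of every $\uA^m\us$, so $a=0$.

For (a), substitute $v=G_t^{-1/2}w$ in~\eqref{eqn:rho}. For (b), note that
$G_t-\lambda(t)\hQ=(\uG_t-\lambda(t)I)\otimes Q$ is nonnegative. Writing
$y-x=\hQ^{1/2}w$, we get
\[
\langle y-x,v\rangle^2\leqslant\|w\|^2\langle\hQ v,v\rangle
\leqslant\frac{\|w\|^2}{\lambda(t)}\langle G_tv,v\rangle.\qedhere
\]
\end{proof}

By (a), $\rho_t$ agrees in the Euclidean case with the distance
in~\cite[Theorem~3.8]{BGHKM}.

\section{Functional inequalities by splitting the covariance}
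\label{sec:inequalities}

In this section we reduce each inequality to a statement about a real standard
normal variable $N$. The only computation needed is the completion of the square,
$as-s^2/2=a^2/2-(s-a)^2/2$. For $a\in\RR$ and bounded Borel $g:\RR\to\RR$, it
gives
\begin{equation}\label{eqn:square}
\E\big[e^{aN}g(N)\big]=e^{a^2/2}\,\E g(N+a).
\end{equation}

\subsection{The Wang--Harnack inequality}
\label{sec:WH}

\begin{Lemma}\label{lem:split}
If $u$ is subunit for $G_t$, then $Z_t$ has the law of $Z'+Nu$ for some random
vector $Z'$ independent of $N$.
\end{Lemma}

\begin{proof}
The operator $K=G_t-\langle u,\cdot\rangle u$ is symmetric and of trace class,
and it is nonnegative because $u$ is subunit. Let $Z'$ be given by (F2),
independent of $N$. The characteristic function of $Z'+Nu$ is
\[
e^{-\langle Kv,v\rangle/2}\,e^{-\langle u,v\rangle^2/2}=e^{-\langle G_tv,v\rangle/2},
\]
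and (F1) applies.
\end{proof}

\begin{Theorem}[Wang--Harnack inequality]\label{thm:WH}
Let $t>0$ and $\alpha>1$, and let $f:W\to[0,\infty)$ be bounded and Borel.
Whenever $\rho_t(x,y)<\infty$,
\begin{equation}\label{eqn:WH}
(P_tf(x))^\alpha\leqslant P_tf^\alpha(y)\,
\exp\bigg(\frac{\alpha\,\rho_t^2(x,y)}{2(\alpha-1)}\bigg).
\end{equation}
In particular, under Assumption~\ref{ass:kalman}:
\begin{itemize}
\item[(a)] in the Euclidean case, \eqref{eqn:WH} holds for all $x,y\in\RR^n$;
\item[(b)] in general, for all $x,y\in W$ with $x-y\in\HQ$,
\[
(P_tf(x))^\alpha\leqslant P_tf^\alpha(y)\,
\exp\bigg(\frac{\alpha}{\alpha-1}\,\frac{\|x-y\|_{\HQ}^2}{2\lambda(t)}\bigg).
\]
\end{itemize}
\end{Theorem}

\begin{proof}
Put $c=\rho_t(x,y)/(\alpha-1)$, so that $y=x+(\alpha-1)cu$ with $u$ subunit. Take
$Z'$ from Lemma~\ref{lem:split} and define
\[
Y=e^{cN}f\big(e^{tA}(x+Z'+(N-c)u)\big).
\]
For $\theta>0$, condition on $Z'$ and use~\eqref{eqn:square} with $a=\theta c$.
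By Lemma~\ref{lem:split} and~\eqref{eqn:solution}, the result is
\begin{equation}\label{eqn:moments}
\E Y^\theta=e^{\theta^2c^2/2}\,P_tf^\theta\big(x+(\theta-1)cu\big).
\end{equation}
Jensen's inequality $(\E Y)^\alpha\leqslant\E Y^\alpha$ therefore reads
\[
e^{\alpha c^2/2}\,(P_tf(x))^\alpha\leqslant e^{\alpha^2c^2/2}\,P_tf^\alpha(y).
\]
This is~\eqref{eqn:WH}, since
$(\alpha^2-\alpha)c^2=\alpha\rho_t^2(x,y)/(\alpha-1)$. Parts (a) and (b) follow
from Lemma~\ref{lem:distance}.
\end{proof}

Parts (a) and (b) are Theorems~3.8 and~5.2 of~\cite{BGHKM}. The second is worded
there for real-valued $f$. If $f$ takes negative values, the powers must be read
as $|P_tf|^\alpha$ and $|f|^\alpha$, and that statement follows from
$|P_tf|\leqslant P_t|f|$.

\begin{Remark}
Moving the point and the exponent together, as in~\eqref{eqn:moments}, is Wang's
interpolation~\cite{Wang}. In~\cite{BGHKM}, up to a change of parameter, the
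function $\theta\mapsto\theta^{-1}\log P_tf^\theta(x+(\theta-1)cu)$ is
differentiated, and the $\Gamma$ calculus serves to bound its derivative below by
$-c^2/2$. By~\eqref{eqn:moments} this function equals
$\log\|Y\|_{L^\theta}-\theta c^2/2$. The bound thus says that $L^\theta$ norms
increase with $\theta$.
\end{Remark}

\begin{Remark}
Identity~\eqref{eqn:square} is the Cameron--Martin formula on the line, and
Jensen's inequality takes the place of H\"older's inequality together with the
moment of the density. On $\RR^n$, where the heat kernel is explicit, the gain
over the Cameron--Martin proof is small. In infinite dimensions that proof must
identify the Cameron--Martin space of $P_t(0,\cdot)$, construct the almost
everywhere defined linear functional appearing in the density, and establish the
change of measure. Lemma~\ref{lem:split} and the inequality~\eqref{eqn:rho}
replace these three steps.
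\end{Remark}

\begin{Remark}
The constant in~\eqref{eqn:WH} is optimal for each $x$, $y$, $t$ and $\alpha$.
Indeed, by monotone convergence any admissible constant also works for
$f(z)=\exp\langle e^{-tA}z,v\rangle$. For this $f$,
\[
\log\frac{(P_tf(x))^\alpha}{P_tf^\alpha(y)}
=\alpha\langle x-y,v\rangle-\frac{\alpha(\alpha-1)}2\langle G_tv,v\rangle,
\]
and the supremum over $v\in W$ is $\alpha\rho_t^2(x,y)/(2(\alpha-1))$.
\end{Remark}

\subsection{Reverse Poincar\'e and reverse log-Sobolev inequalities}
\label{sec:reverse}

The proof above bypasses the gradient bounds of~\cite{BGHKM}, but the same
splitting yields them. We write $\partial_u$ for the derivative along $u$ and set
$0\log0=0$.

\begin{Proposition}\label{prop:reverse}
Let $t>0$, let $u$ be subunit for $G_t$, and let $f:W\to\RR$ be bounded and
Borel. Then $\partial_uP_tf$ exists and
\[
(\partial_uP_tf)^2\leqslant P_tf^2-(P_tf)^2.
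\]
If $f\geqslant0$, then also
\[
(\partial_uP_tf)^2\leqslant2\,(P_tf)\big(P_t(f\log f)-(P_tf)\log P_tf\big).
\]
\end{Proposition}

\begin{proof}
Let $F=f(e^{tA}(x+Z'+Nu))$, which has the law of $f(X_t(x))$.
By~\eqref{eqn:square},
\[
P_tf(x+su)=\E\big[Fe^{sN-s^2/2}\big].
\]
Since $F$ is bounded, we may differentiate at $s=0$ and find that
$\partial_uP_tf(x)$ equals $m:=\E[FN]$. The first bound is the Cauchy--Schwarz
inequality applied to $m=\E[(F-\E F)N]$. The second is trivial if $\E F=0$, and
otherwise we may scale $f$ so that $\E F=1$. Taking expectations in Young's
inequality $Fb\leqslant F\log F-F+e^b$ with $b=mN-m^2/2$ then gives
$m^2/2\leqslant\E[F\log F]$.
\end{proof}

In the Euclidean case under Assumption~\ref{ass:kalman}, $Z_t$ has a
nondegenerate Gaussian density, so $P_tf$ is smooth. The subunit vectors are
$u=G_t^{1/2}w$ with $\|w\|\leqslant1$, and the supremum of $(\partial_uP_tf)^2$
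over them is $\langle G_t\nabla P_tf,\nabla P_tf\rangle$. This gives
Proposition~3.4 and Corollary~3.7 of~\cite{BGHKM}.

\section{Quasi-invariance and stationary distributions}
\label{sec:consequences}

We close with the two applications made in~\cite[Section~5]{BGHKM}. Both
arguments are standard, and we include them so that nothing has to be quoted from
that paper.

\subsection{Mutual absolute continuity at finite times}

The passage from a Harnack inequality to an $L^p$ bound is the duality argument
found, for example, in~\cite[Lemma~2.11]{BGM13}.

\begin{Corollary}[Quasi-invariance]\label{cor:quasi}
Let $t>0$ and $\rho_t(x,y)<\infty$. Then $P_t(x,\cdot)$ and $P_t(y,\cdot)$ are
mutually absolutely continuous, and for every $p>1$,
\[
\bigg\|\frac{dP_t(x,\cdot)}{dP_t(y,\cdot)}\bigg\|_{L^p(P_t(y,\cdot))}
\leqslant\exp\Big(\frac{p-1}{2}\,\rho_t^2(x,y)\Big).
\]
\end{Corollary}

\begin{proof}
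Since $\rho_t$ is symmetric, \eqref{eqn:WH} for indicator functions shows that
the two measures have the same null sets. Let $D$ be the density, and take
$\alpha=p/(p-1)$ and $f=(D\wedge k)^{p-1}$. The finite number
$I_k=\int(D\wedge k)^p\,dP_t(y,\cdot)$ equals $P_tf^\alpha(y)$ and is at most
$P_tf(x)$. Hence~\eqref{eqn:WH} gives
$I_k^{1/(p-1)}\leqslant e^{p\rho_t^2(x,y)/2}$. Let $k\to\infty$.
\end{proof}

Under Assumption~\ref{ass:kalman}, take $y=0$ and $x\in\HQ$. By
Lemma~\ref{lem:distance}(b), the norm is at most
\[
\exp\bigg(\frac{p-1}{2\lambda(t)}\,\|x\|_{\HQ}^2\bigg).
\]
This is~\cite[Theorem~5.3]{BGHKM}, with $p-1$ in place of $p+1$.

\subsection{Uniqueness of stationary distributions}

Corollary~5.7 of~\cite{BGHKM} proves uniqueness when $\lambda(t)\to\infty$ and
the high modes of the solution satisfy a further decay condition. The classical
Fourier argument for linear equations (see~\cite{ZS}
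and~\cite[Chapter~11]{DZ}) needs neither hypothesis.

\begin{Proposition}\label{prop:unique}
Under Assumption~\ref{ass:kalman}, equation~\eqref{eqn:SDE} has at most one
stationary distribution.
\end{Proposition}

\begin{proof}
Let $\mu$ be stationary. For $v\in W$ put $v_t=e^{tA^*}v$.
By~\eqref{eqn:solution} and~\eqref{eqn:variance},
\begin{equation}\label{eqn:fourier}
\widehat\mu(v)=\widehat\mu(v_t)\,e^{-q_t(v)/2},\qquad
q_t(v)=\int_0^t\|\hQ^{1/2}\sigma^*v_s\|^2\,ds.
\end{equation}
For small $\epsilon>0$ and all $t$ we have
$0<|\widehat\mu(\epsilon v)|\leqslant e^{-\epsilon^2q_t(v)/2}$, so $q_t(v)$
increases to a finite limit $q_\infty(v)$. Consequently, as $t\to\infty$,
\[
\lambda(1)\langle\hQ v_t,v_t\rangle\leqslant\langle G_1v_t,v_t\rangle
=q_t(v)-q_{t-1}(v)\longrightarrow0.
\]
For $v=(a_1h,\dots,a_jh)$ with $a\in\RR^j$ and $0\neq h\in H$, the left side is
$\lambda(1)\,|e^{t\uA^*}a|^2\langle Qh,h\rangle_H$. Thus the matrix $e^{t\uA^*}$
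tends to zero, and so $v_t\to0$ for every $v\in W$. Letting $t\to\infty$
in~\eqref{eqn:fourier} gives $\widehat\mu(v)=e^{-q_\infty(v)/2}$, which
determines $\mu$ by (F1).
\end{proof}

The same corollary of~\cite{BGHKM} asserts that
$\mu(f)^\alpha\leqslant C\,\nu(f^\alpha)$ for stationary $\mu,\nu$ and bounded
Borel $f\geqslant0$. Since $\mu=\nu$, this holds with $C=1$ by Jensen's
inequality.

\end{document}
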